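\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\U}{\mathcal U}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\HA}{HC^{\rm aff}}
\newcommand{\bHA}{\overline{HC}{}^{\,\rm aff}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[Walled Brauer-Clifford superalgebras with arbitrary parameters]{Cyclotomic walled Brauer-Clifford superalgebras\\ with arbitrary parameters}
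\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Rui, Song and Su proved that a cyclotomic walled Brauer-Clifford superalgebra over an integral domain containing $2^{-1}$ is free of the expected rank exactly when its parameters are admissible. We determine the underlying module over every commutative ring, for all parameters, and for arbitrary polynomial relations on the two affine generators. The answer is governed by one explicit ideal of $R[x]$. In particular, a cyclotomic quotient is free if and only if this ideal is generated by a monic polynomial. Over an algebraically closed field of characteristic not $2$, we classify the finite dimensional irreducible modules of the affine and cyclotomic superalgebras in terms of those of Hecke-Clifford superalgebras, and we give a necessary and sufficient condition for semisimplicity. No admissibility is assumed in any of these results.
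\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Schur-Weyl duality for mixed tensor powers of the natural module of $GL_n(\mathbb C)$ gives rise to the walled Brauer algebras of Koike and Turaev \cite{Koi,Tur}. For the queer Lie superalgebra $\mathfrak q(n)$, the symmetric group is replaced by Sergeev's Hecke-Clifford superalgebra \cite{Ser}, and the walled Brauer algebra by the superalgebra $BC_{r,t}$ of Jung and Kang \cite{JK}. Tensoring with one more module produces affine and cyclotomic versions. These were studied by Rui and Su \cite{RSu,RSu1} in the general linear case, and by Gao, Rui, Song and Su \cite{GRSS} in the queer case.

The affine superalgebra of \cite{GRSS} has two polynomial generators $x_1,\bar x_1$, a contraction $e_1$, and parameters $\omega_k$ given by $e_1x_1^ke_1=\omega_ke_1$. Its cyclotomic quotient $BC_{\ell,r,t}$ is defined by $f(x_1)=g(\bar x_1)=0$, where $f$ is monic of degree $\ell$ and $g$ is determined by $f$ and the $\omega_k$. Over an integral domain containing $2^{-1}$, the affine superalgebra is free, and $BC_{\ell,r,t}$ is free of rank $(2\ell)^{r+t}(r+t)!$ if and only if it is \emph{admissible}, that is, the $\omega_k$ obey the linear recursion given by $f$ \cite[Theorems~5.15, 6.10]{GRSS}. Brundan, Comes and Kujawa \cite{BCK} proved the corresponding basis theorems for supercategories; see also \cite{GRSS2}. Their cyclotomic quotients are again the admissible ones.

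Non-admissible parameters have been treated for related algebras. Goodman \cite{Go} showed that, over a field, a cyclotomic BMW or degenerate BMW algebra is controlled by an admissible one of possibly lower level, and applied this to irreducible modules. Savage and Webster \cite{SW} used generating functions to find the true level of a cyclotomic Brauer or Kauffman category. We borrow from Goodman the idea that the ideal generated by $e_1$ satisfies a smaller polynomial than the whole algebra. Over a ring, however, the relations on this ideal need not come from a single polynomial, and there may be no admissible algebra to compare with (Example~\ref{ex}).

In this paper we remove the hypotheses on the ring, the parameters and the polynomials. Let $R$ be any commutative ring and $P=R[x]$. If $2$ is not invertible, we include in the definition the relations $e_1x_1^kc_1e_1=0$, which are otherwise automatic. Impose $\fa(x_1)=\bar\fa(\bar x_1)=0$ for any ideals $\fa,\bar\fa$ of $P$. Without loss of generality they are stable under $x\mapsto-x$. Theorem~\ref{main} gives an explicit ideal $\fd$ of $P$ such that the quotient is isomorphic, as an $R$-module, to
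\begin{equation}\label{intro}
\Big((P/\fa)^{\otimes r}\otimes(P/\bar\fa)^{\otimes t}\Big)^{\oplus\,2^{r+t}r!\,t!}\ \oplus\ \Big((P/\fd)^{\otimes(r+t)}\Big)^{\oplus\,2^{r+t}((r+t)!-r!\,t!)}.
\end{equation}
This yields a freeness criterion, a basis in every free case, and the exact torsion of $BC_{\ell,r,t}$ in the non-admissible case. The admissible case is \cite[Theorem~6.10]{GRSS}.

We give two applications over an algebraically closed field of characteristic not $2$. The first is the classification of finite dimensional irreducible modules (Theorem~\ref{irr}), a problem which \cite{GRSS} defers to later work. The second is a semisimplicity criterion (Theorem~\ref{ss}). It is a queer and higher level counterpart of the criterion of Cox, De Visscher, Doty and Martin for walled Brauer algebras \cite[Theorem~6.3]{CDDM}; see also \cite{AST}. It involves the semisimplicity of two cyclotomic Hecke-Clifford superalgebras, for which Li and Shi \cite{LS} have recently given an explicit criterion. Together these results decide semisimplicity for all parameters.

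The paper is arranged as follows. Section~2 establishes the basis of the affine superalgebra over any commutative ring. In Section~3 we prove \eqref{intro} and derive its consequences for freeness. Irreducible modules are classified in Section~4, and Section~5 treats semisimplicity.

\section{Affine walled Brauer-Clifford superalgebras}

Let $R$ be a nonzero commutative ring, $P=R[x]$, and $r,t\ge1$. We write $[a,b]=ab-ba$. Fix $\omega_k\in R$ for $k\ge0$, with $\omega_k=0$ for even $k$, and let $\omega:P\to R$ be the linear map $x^k\mapsto\omega_k$. Put
\[
\Omega=1-\sum_{k\ge0}\omega_kx^{-k-1}\in R[[x^{-2}]],\qquad p^\vee(x)=[p\,\Omega]_+(-x)\quad(p\in P),
\]
where $[\ ]_+$ is the polynomial part. Such series are used in \cite{BCNR,SW}. The linear map $p\mapsto p^\vee$ commutes with the substitution $x\mapsto-x$, and sends $x^k$ to $(-x)^k$ plus lower terms. Hence it is bijective, and we denote its inverse by $q\mapsto q^\sharp$. The coefficient of $x^{-1}$ in $p\,\Omega$ is $-\omega(p)$, so
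\begin{equation}\label{vee}
x\,p^\vee=-\big(xp+\omega(p)\big)^\vee .
\end{equation}

The affine Hecke-Clifford superalgebra $\HA_r$ has even generators $s_1,\dots,s_{r-1},x_1$ and odd generators $c_1,\dots,c_r$. The $s_i$ satisfy the Coxeter relations of the symmetric group $\Sigma_r$, the $c_i$ anticommute with each other, and
\begin{gather*}
c_i^2=-1,\qquad wc_iw^{-1}=c_{w(i)}\ (w\in\Sigma_r),\qquad x_1c_i=(-1)^{\delta_{i,1}}c_ix_1,\\
[x_1,s_i]=0\ (i>1),\qquad [x_1,\ s_1x_1s_1-(1-c_1c_2)s_1]=0.
\end{gather*}
The superalgebra $\bHA_t$ is defined likewise on barred generators, with $\bar c_j^2=1$ and with $1+\bar c_1\bar c_2$ in place of $1-c_1c_2$. Its symmetric group is denoted by $\bar\Sigma_t$.

\begin{Defn}\label{def}
The superalgebra $\A=\A_{r,t}$ is generated by the generators of $\HA_r$ and $\bHA_t$, with their relations, and an even element $e_1$, subject to the following further relations.
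\begin{enumerate}
\item Every unbarred generator of $\HA_r$ supercommutes with every barred generator, apart from the pair $x_1,\bar x_1$, for which $[x_1,\ \bar x_1+e_1-c_1e_1c_1]=0$.
\item $e_1$ commutes with $s_i,\bar s_i,c_i,\bar c_i$ for $i>1$, and with $s_1x_1s_1$ and $\bar s_1\bar x_1\bar s_1$.
\item $e_1s_1e_1=e_1=e_1\bar s_1e_1$ and $e_1s_1\bar s_1e_1(s_1-\bar s_1)=0=(s_1-\bar s_1)e_1s_1\bar s_1e_1$.
\item $e_1c_1=e_1\bar c_1$, $c_1e_1=\bar c_1e_1$ and $e_1(x_1+\bar x_1)=0=(x_1+\bar x_1)e_1$.
\item $e_1x_1^ke_1=\omega_ke_1$ and $e_1x_1^kc_1e_1=0$ for all $k\ge0$.
\end{enumerate}
\end{Defn}

If $R$ is a domain containing $2^{-1}$, then $\A$ is the superalgebra $\widetilde{BC}_{r,t}$ of \cite[Definition~3.13]{GRSS}. There the second relation in (5) is imposed for $k=0$ and deduced for $k>0$ \cite[Lemma~3.9(5)]{GRSS}. The relations $e_1\bar x_1^ke_1=\bar\omega_ke_1$ of \cite{GRSS} follow from \eqref{baromega} below. Taking the $\omega_k$ to be indeterminates covers the version with central generators. There is an anti-involution $\tau$ of $\A$ fixing all the generators.

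The elements $s_i,\bar s_j,e_1$ satisfy the defining relations of the walled Brauer algebra with loop value $0$ (see \cite{N,RSu}). So each walled Brauer diagram $D$ defines an element of $\A$. The product $DD'$ is obtained by placing $D$ above $D'$, and is zero if a loop appears. We call horizontal edges \emph{cups} in the top row and \emph{caps} in the bottom row. Let $e_{ij}$ be the conjugate of $e_1$ by $(1,i)(\bar1,\bar j)$. A diagram with cups $\{i_1,\bar j_1\},\dots,\{i_k,\bar j_k\}$ equals $e_{i_1j_1}\cdots e_{i_kj_k}w$ for some $w\in\Sigma_r\times\bar\Sigma_t$, and these $e$'s commute.

The \emph{type} of a diagram is $z=(Z,\bar Z)$, where $Z$ is the set of $i$ such that the bottom vertex $i$ lies on a cap, and $\bar Z$ is the set of $j$ such that the top vertex $\bar j$ lies on a cup. Put $|z|=|Z|=|\bar Z|$. There are $\binom{r+t}{r}$ types. For $\bar Z=\{j_1>\dots>j_k\}$ we fix a diagram of type $z$ of the form
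\begin{equation}\label{Dz}
D_z=e_{r-k+1,j_1}\,e_{r-k+2,j_2}\cdots e_{r,j_k}\,w_z,\qquad w_z\in\Sigma_r,
\end{equation}
with $w_z=1$ if $Z=\{r-k+1,\dots,r\}$. We write $z=0$ for the empty type, so $D_0=1$. Each diagram of type $z$ is uniquely $wD_z\bar w$ with $w\in\Sigma_r$ and $\bar w\in\bar\Sigma_t$.

Define $X_i=(1,i)x_1(1,i)$, $Y_j=(\bar1,\bar j)\bar x_1(\bar1,\bar j)$, and
\begin{gather*}
L_{ik}=(1-c_ic_k)(i,k),\qquad \bar L_{jl}=(1+\bar c_j\bar c_l)(\bar j,\bar l),\qquad E^\pm_{ij}=e_{ij}\pm c_ie_{ij}c_i,\\
x_n=X_n-\sum_{i<n}L_{in},\qquad \bar x_n=Y_n-\sum_{j<n}\bar L_{jn}.
\end{gather*}

\begin{Lemma}\label{rel}
Let $i\ne k$, $j\ne l$, $p\in P$ and $\gamma\in\{0,1\}$. The following identities and their images under $\tau$ hold in $\A$.
\begin{enumerate}
\item $e_{ij}$ commutes with $X_k,c_k,Y_l,\bar c_l$, and $e_{ij}\,p(X_i)c_i^\gamma\,e_{ij}=\delta_{\gamma,0}\,\omega(p)e_{ij}$.
\item $[X_i,X_k-L_{ik}]=[Y_j,Y_l-\bar L_{jl}]=[X_i,Y_j+E^-_{ij}]=[Y_j,X_i+E^+_{ij}]=0$.
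\item $e_{ij}\,p(X_i)c_i^\gamma=e_{ij}\,\bar c_j^\gamma\,p^\vee(Y_j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) and the first three identities in (2) are conjugates of defining relations. Omit the indices $i,j$. The relations $eX=-eY$ and $cecX=cecY$, with their images under $\tau$, give $[E^-,X]=-[E^+,Y]$. The last identity in (2) follows. Since $eE^-=0$, we have
\[
e\,p(X)Y=e(Y+E^-)p(X)-e\,p(X)E^-=-e\big(Xp(X)+\omega(p)\big).
\]
By \eqref{vee} and induction on $n$, this gives $eY^n=e\,(x^n)^\sharp(X)$, which is (3) for $\gamma=0$. For $\gamma=1$, use $Yc=cY$ and $ec=e\bar c$.
\end{proof}

In particular,
\begin{equation}\label{baromega}
e_1\,q(\bar x_1)\,e_1=\bar\omega(q)e_1,\qquad\text{where }\ \bar\omega(q)=\omega(q^\sharp).
\end{equation}
Since $q^\sharp=[q(-x)\Omega^{-1}]_+$, the series attached to $\bar\omega$ is $\Omega^{-1}$.

\begin{Lemma}\label{key}
Let $D$ be a diagram, $p\in P$ and $\gamma\in\{0,1\}$. Then
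\[
e_{ij}\,p(X_i)c_i^\gamma\,D=\begin{cases}
\delta_{\gamma,0}\,\omega(p)\,D&\text{if $\{i,\bar j\}$ is a cup of $D$,}\\
p(X_k)c_k^\gamma\;e_{ij}D&\text{if $\{k,\bar j\}$ is a cup of $D$ and $k\ne i$,}\\
e_{ij}D\;\bar c_l^\gamma\,p^\vee(Y_l)&\text{if the top vertex $\bar j$ is joined to the bottom vertex $\bar l$.}
\end{cases}
\]
In each case the diagram on the right has the cup $\{i,\bar j\}$ and at least as many cups as $D$.
\end{Lemma}

\begin{proof}
Write $D$ as a product of $e$'s and a permutation. The first case is Lemma~\ref{rel}(1). In the second, $D=e_{kj}D'$ and $e_{ij}e_{kj}=e_{ij}(i,k)$, so
\[
e_{ij}\,p(X_i)c_i^\gamma e_{kj}=e_{ij}(i,k)\,p(X_i)c_i^\gamma=p(X_k)c_k^\gamma\,e_{ij}e_{kj}.
\]
In the third, apply Lemma~\ref{rel}(3) and move $\bar c_j^\gamma p^\vee(Y_j)$ through $D$.
\end{proof}

Let $\cH$ and $\bH$ be the images of $\HA_r$ and $\bHA_t$ in $\A$. Filter them by giving $X_i,Y_j$ degree $1$ and the other generators degree $0$. By Lemma~\ref{rel}(2), the $X_i$ commute modulo lower degree. So for any fixed order of the factors $X_i$, the elements $X^\alpha c^\gamma w$ span $\cH$, compatibly with the filtration. Here $\alpha\in\Z_{\ge0}^r$, $\gamma\in\{0,1\}^r$ and $w\in\Sigma_r$. The same applies to $\bH$. Put
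\[
J_k=\sum_{|z|\ge k}\cH D_z\bH .
\]

\begin{Theorem}\label{aff}
The monomials $X^\alpha c^\gamma D\,\bar c^{\gamma'}Y^\beta$ form an $R$-basis of $\A$. Thus $\cH\cong\HA_r$ and $\bH\cong\bHA_t$, and the maps $a\otimes b\mapsto aD_zb$ give an isomorphism $\bigoplus_z\cH\otimes\bH\to\A$. Each $J_k$ is a left ideal, and $J:=J_1$ is the two-sided ideal generated by $e_1$.
\end{Theorem}

\begin{proof}
If $\{i,\bar j\}$ is a cup of $D$, then $\bar c_jD=c_iD$ and $Y_jD=-X_iD$. If the top vertex $\bar j$ is joined to the bottom vertex $\bar l$, then $\bar c_jD=D\bar c_l$ and $Y_jD=DY_l$. It follows that $J_k$ is stable under left multiplication by $\cH$, $\bar\Sigma_t$ and the $\bar c_j$. It is spanned by elements
\begin{equation}\label{mono}
p_r(X_r)c_r^{\gamma_r}\cdots p_2(X_2)c_2^{\gamma_2}\cdot p_1(X_1)c_1^{\gamma_1}\,D\,b\qquad(p_i\in P,\ b\in\bH),
\end{equation}
where $D$ has at least $k$ cups. As $e_1$ commutes with the factors of index at least $2$, Lemma~\ref{key} gives $e_1J_k\subseteq J_k\cap J_1$. For $a\in\cH$, Lemma~\ref{rel}(2) shows that $[Y_j,a]$ lies in the subalgebra generated by $\cH$, $\bar\Sigma_t$ and $e_1$. Hence $Y_jJ_k\subseteq J_k$ too. So $J_k$ is a left ideal, $J_0=\A$, and $J_1=\A e_1\A$. In particular the monomials span $\A$.

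By base change, it suffices to prove independence over $\Z[\omega_1,\omega_3,\dots]$ with indeterminate $\omega_{2k+1}$, and hence over its fraction field. There \cite[Theorem~5.15]{GRSS} states that the elements $x^\alpha c^\gamma D\bar c^{\gamma'}\bar x^\beta$ form a basis; see also \cite{BCK}. Since $x_i-X_i$ and $\bar x_j-Y_j$ have degree $0$, the two families are related by a unitriangular matrix.
\end{proof}

\section{The structure of the cyclotomic quotients}

In this section $R$ is still an arbitrary commutative ring. An ideal $\fa$ of $P$ is \emph{symmetric} if it is stable under $x\mapsto-x$. It is \emph{closed} if, in addition, $\omega(\fa)\subseteq\fa$. The smallest closed ideal containing a symmetric ideal $\fa$ is $\fa+\omega(\fa)P$. If $\fd$ is closed, then $\fd^\vee$ is a symmetric ideal by \eqref{vee}.

\begin{Defn}\label{quot}
Let $\fa,\bar\fa$ be symmetric ideals of $P$, and let $\fc$ be an ideal of $R$. Let $I$ be the two-sided ideal of $\A$ generated by $\fa(x_1)$, $\bar\fa(\bar x_1)$ and $\fc e_1$. Let $\fd$ be the smallest closed ideal containing $\fa$, $\bar\fa^\sharp$ and $\fc$. Explicitly,
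\[
\fd=\fd_0+\omega(\fd_0)P,\qquad\text{where }\ \fd_0=\fa+\bar\fa^\sharp P+\fc P.
\]
\end{Defn}

Symmetry is no restriction, because $c_1p(x_1)c_1=-p(-x_1)$ and $\bar c_1q(\bar x_1)\bar c_1=q(-\bar x_1)$. The ideal $\fc$ allows one to impose $e_1\bar x_1^ke_1=\bar\omega_ke_1$ with arbitrary scalars $\bar\omega_k$, by taking $\fc$ to be generated by the $\bar\omega_k-\bar\omega(x^k)$. So \cite[Assumption~3.6]{GRSS} is not needed either.

For a symmetric ideal $\fa$, let $\U(\fa)$ be the two-sided ideal of $\cH$ generated by $\fa(x_1)$, and put $HC_r(\fa)=\cH/\U(\fa)$. Define $\bU(\fa)$ and $\overline{HC}_t(\fa)$ in the same way.

\begin{Lemma}\label{hecke}
We have $\U(\fa)=\sum_i\fa(X_i)\cH=\sum_i\cH\fa(X_i)$. For any fixed order of the factors, $\U(\fa)$ is spanned by the elements $\big(\prod_ip_i(X_i)\big)c^\gamma w$ with at least one $p_i\in\fa$. Hence $HC_r(\fa)\cong\big((P/\fa)^{\otimes r}\big)^{\oplus2^rr!}$ as an $R$-module. The same statements hold for $\bU(\fa)$.
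\end{Lemma}

\begin{proof}
Let $U_n$ be spanned by the products $p(X_i)a$ with $p\in\fa$, $a\in\cH$ and $\deg p+\deg a\le n$. As $\fa$ is symmetric, $U_n$ is stable under left multiplication by $\Sigma_r$ and the $c_k$. By Lemma~\ref{rel}(2),
\begin{equation}\label{comm}
[X_k,p(X_i)]=[L_{ik},p(X_i)]\in U_{\deg p}\qquad(p\in\fa,\ k\ne i).
\end{equation}
So $X_kU_n\subseteq U_{n+1}$, and $\bigcup_nU_n=\sum_i\fa(X_i)\cH$ is a two-sided ideal. It therefore equals $\U(\fa)$, and $\tau$ gives the other expression.

Consider $p(X_i)X^\alpha c^\gamma w$ with $p\in\fa$ and $\deg p+|\alpha|\le n$. By \eqref{comm}, moving $p(X_i)$ next to $X_i^{\alpha_i}$ changes it by an element of $U_{n-1}$. Since $px^{\alpha_i}\in\fa$, the spanning statement follows by induction on $n$. The description of the quotient then follows from Theorem~\ref{aff}. The barred case is identical.
\end{proof}

The shape of the ideal in the next result is suggested by \cite[Proposition~6.7]{GRSS}, which treats admissible principal ideals.

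\begin{Prop}\label{ideal}
If $\fd$ is closed, then
\[
K=\U(\fd)\A+\A\,\bU(\fd^\vee)=\bigoplus_zK_z,\qquad K_z=\U(\fd)D_z\bH+\cH D_z\bU(\fd^\vee),
\]
is a two-sided ideal of $\A$.
\end{Prop}

\begin{proof}
The decomposition comes from Theorem~\ref{aff}. We first show that $K$ is a left ideal. It is stable under left multiplication by $\cH$, $\bar\Sigma_t$ and the $\bar c_j$, and under right multiplication by $\bH$.

By Lemma~\ref{hecke}, $\U(\fd)\A$ is spanned by the elements \eqref{mono} with some $p_i\in\fd$. Multiply such an element on the left by $e_1$. If $i\ge2$, the product lies in $\U(\fd)\A$, since $e_1$ commutes with the factors of index at least $2$. If $i=1$, it suffices to show that $e_1p_1(X_1)c_1^{\gamma_1}D\in K$. This holds in each of the three cases of Lemma~\ref{key}, because $\omega(p_1)\in\fd$, $p_1\in\fd$ and $p_1^\vee\in\fd^\vee$ respectively. Thus $e_1K\subseteq K$, and so $E^\pm_{ij}K\subseteq K$. Finally, for $p\in\fd$,
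\[
Y_j\,p(X_i)=p(X_i)(Y_j+E^-_{ij})-E^-_{ij}\,p(X_i),
\]
which gives $Y_jK\subseteq K$. So $K$ is a left ideal.

It remains to prove $\bU(\fd^\vee)\A\subseteq K$. Let $M$ be the set of $a\in\A$ such that $q(Y_j)a\in K$ for all $q\in\fd^\vee$ and all $j$. It contains $1$, and it is stable under left multiplication by permutations and Clifford generators. It is stable under $e_1$, because $e_1$ commutes with $q(Y_j)$ for $j>1$, while $q(Y_1)e_1=q^\sharp(X_1)e_1\in\U(\fd)\A$. Hence it is stable under $E^+_{ij}$ and $\bar L_{jl}$. Now the identities
\begin{align*}
q(Y_j)X_i&=(X_i+E^+_{ij})\,q(Y_j)-q(Y_j)E^+_{ij},\\
q(Y_j)Y_l&=(Y_l-\bar L_{jl})\,q(Y_j)+q(Y_j)\bar L_{jl}\qquad(l\ne j)
\end{align*}
show that it is stable under $X_i$ and $Y_l$. So $M=\A$, and Lemma~\ref{hecke} completes the proof.
\end{proof}

\begin{Theorem}\label{main}
In the setting of Definition~\ref{quot}, the maps $a\otimes b\mapsto aD_zb$ induce an isomorphism of $(\HA_r,\bHA_t)$-bimodules
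\[
\A/I\ \cong\ \big(HC_r(\fa)\otimes\overline{HC}_t(\bar\fa)\big)\ \oplus\ \bigoplus_{z\ne0}\big(HC_r(\fd)\otimes\overline{HC}_t(\fd^\vee)\big).
\]
In particular, $\A/I$ is isomorphic to \eqref{intro} as an $R$-module.
\end{Theorem}

\begin{proof}
Put $I_0=\U(\fa)\bH+\cH\,\bU(\bar\fa)$ and $I'=I_0\oplus\bigoplus_{z\ne0}K_z$. We must show that $I=I'$.

The quotient $\A/J$ is the super tensor product of $\HA_r$ and $\bHA_t$, so $I_0+J$ is a two-sided ideal. Since $\fa\subseteq\fd$ and $\bar\fa\subseteq\fd^\vee$, we have $I_0\subseteq K_0$. Hence $I'=K\cap(I_0+J)$, which is a two-sided ideal by Proposition~\ref{ideal}. It contains the generators of $I$, so $I\subseteq I'$.

For the converse, consider the ideal $\mathfrak e=\{p\in P\mid e_1p(x_1)\in I\}$ of $P$. It is closed, because
\[
e_1p(x_1)c_1\bar c_1=e_1p(-x_1),\qquad e_1p(x_1)e_1=\omega(p)e_1.
\]
It contains $\fa$ and $\fc$, and it contains $\bar\fa^\sharp$ by Lemma~\ref{rel}(3). So $\fd\subseteq\mathfrak e$. Let $p\in\fd$. As $I$ is stable under conjugation and under $\tau$, it contains $p(X_i)e_{ij}$ and $e_{ij}p^\vee(Y_j)$. For $k\ne i$ and $l\ne j$, we also have
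\begin{align*}
p(X_k)e_{ij}&=p(X_k)e_{ij}(i,k)e_{ij}=e_{ij}(i,k)\,p(X_i)e_{ij},\\
e_{ij}p^\vee(Y_l)&=e_{ij}(\bar j,\bar l)e_{ij}p^\vee(Y_l)=e_{ij}p^\vee(Y_j)(\bar j,\bar l)e_{ij}.
\end{align*}
By Lemma~\ref{hecke}, therefore,
\begin{equation}\label{kill}
\U(\fd)\,e_{ij}\subseteq I,\qquad e_{ij}\,\bU(\fd^\vee)\subseteq I\qquad\text{for all }i,j.
\end{equation}
If $z\ne0$, then $D_z$ has some $e_{ij}$ as a left factor and some $e_{kl}$ as a right factor, so $K_z\subseteq I$. Clearly $I_0\subseteq I$. Thus $I=I'$. The last assertion follows from Lemma~\ref{hecke} and the $R$-linear isomorphism $P/\fd\cong P/\fd^\vee$.
\end{proof}

From now on, $f$ and $g$ are monic polynomials of positive degrees $\ell$ and $\bar\ell$, with $f(-x)=\pm f(x)$ and $g(-x)=\pm g(x)$. We write $\B_{r,t}(f,g)$ for $\A/I$ when $\fa=(f)$, $\bar\fa=(g)$ and $\fc=0$. Then $\fd$ is the smallest closed ideal containing $f$ and $g^\sharp$. Put
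\[
N_0=2^{r+t}\,r!\,t!\,\ell^r\bar\ell^{\,t},\qquad N_1=2^{r+t}\big((r+t)!-r!\,t!\big).
\]

\begin{Cor}\label{free}
The $R$-module $\B_{r,t}(f,g)$ is free if and only if $\fd$ is generated by a monic polynomial $h$, possibly $h=1$. In that case, with $d=\deg h$, its rank is $N_0+d^{r+t}N_1$. A basis consists of the monomials $X^\alpha c^\gamma D\bar c^{\gamma'}Y^\beta$ such that all $\alpha_i<\ell$ and $\beta_j<\bar\ell$ if $D$ has no cups, and all $\alpha_i,\beta_j<d$ otherwise.
\end{Cor}

\begin{proof}
If $\fd=(h)$, then $1,\dots,x^{d-1}$ is a basis of both $P/\fd$ and $P/\fd^\vee$, and Theorem~\ref{main} applies. Conversely, suppose that $\B_{r,t}(f,g)$ is free. The multiplication map shows that $P/\fd$ is a direct summand of $(P/\fd)^{\otimes(r+t)}$. So $P/\fd$ is finitely generated and projective. Its rank $d$ at a prime ideal is determined by the rank $N_0+d^{r+t}N_1$ of the whole module, hence is constant. The elements $1,\dots,x^{d-1}$ form a basis of $P/\fd$ modulo every maximal ideal, and so form a basis. Thus $\fd$ is generated by a monic polynomial of degree $d$.
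\end{proof}

The superalgebra $BC_{\ell,r,t}$ of \cite[Definition~3.14]{GRSS} is the case $g=(-1)^\ell f^\vee$. Admissibility means that the ideal $\fb=\omega(fP)$ of $R$ is zero. Here $\fd=(f)+\fb P$, and we obtain the following extension of \cite[Theorem~6.10]{GRSS}.

\begin{Cor}\label{source}
For all parameters, $BC_{\ell,r,t}\cong R^{\oplus N_0}\oplus(R/\fb)^{\oplus\ell^{r+t}N_1}$ as an $R$-module.\qed
\end{Cor}

\begin{Cor}\label{field}
Let $R$ be a field. If $\Omega=\bar h_0/h_0$ for coprime monic polynomials with $h_0\mid f$ and $\bar h_0\mid g$, put $h=h_0\gcd(f/h_0,\,g/\bar h_0)$. Otherwise put $h=1$. Then $\fd=(h)$, and $\dim\B_{r,t}(f,g)=N_0+(\deg h)^{r+t}N_1$.
\end{Cor}

\begin{proof}
A proper nonzero symmetric ideal $(p)$ is closed if and only if $\omega(pP)=0$, that is, $p\,\Omega$ is a polynomial. In that case $(p)^\vee=(p\,\Omega)$. So $(p)$ contains $f$ and $g^\sharp$ exactly when $p\mid f$ and $p\,\Omega\mid g$. If there is such a $p$, the stated $h$ is the largest one.
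\end{proof}

\begin{Example}\label{ex}
Let $R=\Z[2^{-1}]$, $\omega=0$, $f=x^3$ and $g=x^3-3x$. Then $\fd=(x^3,3x)$ and $P/\fd\cong R\oplus(R/3R)^{\oplus2}$. The element $e_1$ is not torsion, but $x_1e_1$ is a nonzero torsion element. The degree of $h$ is $3$ in characteristic $3$, and $1$ over all other residue fields of $R$.
\end{Example}

\section{Irreducible modules}

For the rest of the paper, $R=F$ is an algebraically closed field of characteristic not $2$. Let $h$ be as in Corollary~\ref{field} and $d=\deg h$. If $d>0$, put $\bar h=h\Omega$. Then $\fd^\vee=(\bar h)$, and the polynomial attached to the pair $(h,\bar h)$ is again $h$.

Write $H_n^f=HC_n((f))$ and $\bar H_n^g=\overline{HC}_n((g))$, with $H_0^f=\bar H_0^g=F$. If $r$ or $t$ is zero, we set $\A_{r,t}=\HA_r\otimes\bHA_t$ and $\B_{r,t}(f,g)=H_r^f\otimes\bar H_t^g$. The images of $J$ and $J_k$ in a quotient keep their names.

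\begin{Lemma}\label{trunc}
Let $d>0$ and $\B=\B_{r,t}(f,g)$. If $r=t=1$ and $\omega=0$, then $J^2=0$. In all other cases there is an even idempotent $\varepsilon\in\A$, independent of $f$ and $g$, such that
\[
\B\varepsilon\B=J,\qquad\varepsilon\B\varepsilon\cong\B_{r-1,t-1}(h,\bar h).
\]
\end{Lemma}

\begin{proof}
Put $e=e_{rt}$, and let $\A'$ be the image of the natural map $\A_{r-1,t-1}\to\A$. It commutes with $e$. We claim that $e\A e\subseteq\A'e$.

Order the monomials of $\cH$ with $X_r$ last. Lemma~\ref{key} shows that $e\A$ lies in the sum of the spaces $\A'D\bH$, where $D$ has the cup $\{r,\bar t\}$. Hence $e\A=\A'e\Sigma_r\bH$. Now order the monomials of $\bH$ with $Y_t$ last, and use Lemma~\ref{rel}(3). It follows that $e\A$ is spanned by the elements
\[
a'\,e\,p(X_r)c_r^\gamma\,w\qquad(a'\in\A',\ w\in\Sigma_r\times\bar\Sigma_t).
\]
Multiply on the right by $e$, and apply Lemma~\ref{key} with $D=we$. The resulting diagram has $\{r,\bar t\}$ both as a cup and as a cap, and the indices $k,l$ which occur satisfy $k<r$ and $l<t$. This proves the claim. For $r=t=1$ it gives $e\A e=\omega(P)e$, whence the first assertion.

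By \eqref{kill}, $a\mapsto ae$ induces a map $\B_{r-1,t-1}(h,\bar h)\to\B$. It is injective, since it sends the basis of Corollary~\ref{free} (or of Lemma~\ref{hecke}) to part of a basis. Choose an even $\xi$ with $e\xi e=e$. We can take $s_{r-1}$ if $r>1$, or $\bar s_{t-1}$ if $t>1$, or $\omega_k^{-1}x_1^k$ if $r=t=1$ and $\omega_k\ne0$. Then $\varepsilon=e\xi$ is an idempotent generating $J$. The map $a\mapsto ae\xi$ is multiplicative, it is injective because $ae\xi e=ae$, and its image is $\varepsilon\B\varepsilon$ by the claim.
\end{proof}

Let $\Irr$ denote the set of finite dimensional irreducible supermodules, up to isomorphisms of either parity. Put $\Lambda=\{1,\dots,\min(r,t)\}$, except that $r$ is removed from $\Lambda$ when $r=t$ and $\omega=0$.

\begin{Theorem}\label{irr}
\begin{enumerate}
\item There is a bijection
\[
\Irr\B_{r,t}(f,g)\longleftrightarrow\big(\Irr H_r^f\times\Irr\bar H_t^g\big)\sqcup\bigsqcup_{k\in\Lambda}\big(\Irr H_{r-k}^h\times\Irr\bar H_{t-k}^{\bar h}\big),
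\]
where the union over $\Lambda$ is omitted if $d=0$.
\item If $\Omega$ is a rational function, there is a bijection
\[
\Irr\A_{r,t}\longleftrightarrow\bigsqcup_{k\in\{0\}\cup\Lambda}\big(\Irr\HA_{r-k}\times\Irr\bHA_{t-k}\big).
\]
Otherwise $e_1$ kills every finite dimensional module, and only $k=0$ occurs.
\end{enumerate}
\end{Theorem}

\begin{proof}
The irreducible modules killed by $J$ are those of $H_r^f\otimes\bar H_t^g$. They correspond to pairs of irreducible modules by \cite[Lemma~12.2.13]{K}. There are no others if $J$ is zero or nilpotent. In the remaining cases, the standard correspondence $L\mapsto\varepsilon L$ matches the others with the irreducible modules of $\varepsilon\B\varepsilon$. So (1) follows from Lemma~\ref{trunc} by induction.

On a nonzero finite dimensional module, the minimal polynomials of $x_1$ and $\bar x_1$ generate symmetric ideals. So the module factors through some $\B_{r,t}(f,g)$. If $\Omega$ is not rational, then $d=0$ and $e_1$ acts as zero. If $\Omega=\bar h_0/h_0$, we may enlarge $(f,g)$ to a pair $(h_0p,\bar h_0p)$, for which $(h,\bar h)=(f,g)$. The bijections in (1) are compatible with enlarging $p$, as the idempotents do not depend on $p$. Taking the union over all $p$ proves (2).
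\end{proof}

\section{A criterion for semisimplicity}

In this section, semisimplicity refers to the underlying algebra. A super tensor product of two nonzero finite dimensional superalgebras is semisimple if and only if both factors are \cite[\S12.2]{K}. The substitution $\bar c_i=\sqrt{-1}\,c_i$ identifies $\bar H_n^f$ with $H_n^f$, so the first two lemmas apply to both. The first one uses the usual Mackey decomposition (cf.\ \cite[Chapter~15]{K}).

\begin{Lemma}\label{down}
If $H_n^f$ is semisimple, then so is $H_{n-1}^f$.
\end{Lemma}

\begin{proof}
We may assume $n\ge2$. Write $H=H_n^f$ and $H'=H_{n-1}^f$. By Lemma~\ref{hecke} and $\tau$, the elements $(i,n)X_n^ac_n^\gamma$ with $i\le n$, $a<\ell$ and $\gamma\in\{0,1\}$ form a basis of $H$ as a right $H'$-module. The same statement for $n-1$ shows that those with $i<n$ span $H's_{n-1}H'$. Since $x_n^a-X_n^a$ has degree less than $a$,
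\[
H=H's_{n-1}H'\oplus\bigoplus_{a<\ell,\,\gamma}x_n^ac_n^\gamma H'.
\]
This is a decomposition into $H'$-bimodules, as $x_n$ and $c_n$ supercommute with $H'$. Let $\rho:H\to H'$ be the resulting projection. Given $u\in H'$, choose $v\in H$ with $u=uvu$. Then $u=u\rho(v)u$. So $H'$ is von Neumann regular, and hence semisimple.
\end{proof}

For $d>0$, write $d=2m+\kappa$ with $\kappa\in\{0,1\}$, and
\begin{equation}\label{uv}
h=x^\kappa\prod_{a=1}^m\big(x^2+\tfrac14-u_a^2\big),\qquad\bar h=x^\kappa\prod_{b=1}^m\big(x^2+\tfrac14-v_b^2\big).
\end{equation}
Let $\Sp_n(h)$ be the set of eigenvalues of $x_n^2$ on $H_n^h$, and define $\Sp_n(\bar h)$ using $\bar x_n^2$. Put $C_n=\{\nu\in\Z\mid|\nu|<n\}$, except that $0$ is removed when $m=1$ and $n\in\{2,3\}$.

\begin{Lemma}\label{spec}
If $\kappa=0$, then $\Sp_n(h)=\{(u_a+\nu)^2-\frac14\mid1\le a\le m,\ \nu\in C_n\}$. If $\kappa=1$, then $0\in\Sp_n(h)$ unless $d=1$ and $n=2$, in which case $\Sp_2(h)=\{2\}$.
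\end{Lemma}

\begin{proof}
We use the following result of Shi and Wan \cite[\S5]{ShW}. For generic $u_a$, the superalgebra $H_n^h$ is semisimple. Its irreducible modules are labelled by tuples $(\lambda^{(1)},\dots,\lambda^{(m)})$ of partitions, together with a strict partition $\lambda^{(0)}$ if $\kappa=1$, of total size $n$. On such a module, the eigenvalues of $x_n^2$ are the numbers $(u_a+j-i)^2-\frac14$ for the removable boxes $(i,j)$ of the $\lambda^{(a)}$. Here $u_0=\frac12$ and $\lambda^{(0)}$ is drawn as a shifted diagram.

By Lemma~\ref{hecke}, $H_n^h$ is obtained by base change from a free algebra over $\Z[2^{-1}][u_1,\dots,u_m]$. The characteristic polynomial of $x_n^2$ on the regular module specializes accordingly. So the same list of numbers gives $\Sp_n(h)$ for all parameters in $F$.

A partition of $n$ has a removable box of any prescribed content $\nu$ with $0<|\nu|<n$, for a suitable choice of hook. Content $0$ is attained exactly when $n\notin\{2,3\}$, by $(1)$ or $(2,2,1^{n-4})$. If $m\ge2$, spare boxes can go into another component. This gives the case $\kappa=0$. For $\kappa=1$, the eigenvalue $0$ occurs whenever $\lambda^{(0)}$ has a part equal to $1$. This can be arranged unless $m=0$ and $n=2$, when the only label is $(2)$.
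\end{proof}

Until the proof of Theorem~\ref{ss}, we assume $d>0$ and abbreviate $\B=\B_{r,t}=\B_{r,t}(h,\bar h)$, $H_n=H_n^h$ and $\bar H_n=\bar H_n^{\bar h}$. By Theorem~\ref{main}, $\B=\bigoplus_zH_rD_z\bar H_t$, and each summand is a copy of $H_r\otimes\bar H_t$. For $k\ge1$, put
\[
J_k'=J_{k+1}+\sum_{|z|=k,\ t\notin\bar Z}H_rD_z\bar H_t,\qquad y=\bar x_t+\sum_{i=1}^rE^-_{it}.
\]
The element $y$ is a Jucys-Murphy element of the kind used in \cite{RSu,GRSS}.

\begin{Lemma}\label{jm}
We have $yJ_k'\subseteq J_k'$. If $|z|=k$ and $t\in\bar Z$, then
\[
y\,aD_zb\equiv-a\,x_{r-k+1}D_z\,b\pmod{J_k'}\qquad(a\in H_r,\ b\in\bar H_t).
\]
\end{Lemma}

\begin{proof}
Each $E^-_{it}$ commutes with all of $c_1,\dots,c_r$. Together with Lemma~\ref{rel}(1) and (2), this shows that $y$ commutes with $H_r$. So we only need to compute $yD_z$. For $i\ne n$ and $j\ne t$, we have
\begin{align*}
e_{it}e_{nt}&=(i,n)e_{nt},&c_ie_{it}c_i\,e_{nt}&=c_ic_n(i,n)e_{nt},\\
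e_{it}e_{ij}&=(\bar j,\bar t)e_{ij},&c_ie_{it}c_i\,e_{ij}&=\bar c_t\bar c_j(\bar j,\bar t)e_{ij}.
\end{align*}
Therefore
\begin{equation}\label{EL}
E^-_{it}e_{nt}=L_{in}e_{nt},\qquad E^-_{nt}e_{nt}=0,\qquad(E^-_{it}-\bar L_{jt})e_{ij}=0.
\end{equation}
The last identity and its image under $\tau$ show that $y$ commutes with $e_{ij}$ for $j<t$.

Suppose $|z|=k$ and $t\notin\bar Z$. Then $yD_z=D_z\bar x_t+\sum_iD_zE^-_{it}$, and $D_z\bar x_t\in J_k'$. We have $E^-_{it}=e_{it}-c_ie_{it}\bar c_t$. If $i\notin Z$, then $D_ze_{it}$ has $k+1$ cups, and $D_zc_i=c_{i'}D_z$ for some $i'$. If $i\in Z$, then $D_ze_{it}$ has $k$ cups and its top vertex $\bar t$ is not on a cup. In this case $D_zc_i=D_z\bar c_j$ for some $j<t$, and $\bar c_j$ commutes with $e_{it}$. In both cases $D_zE^-_{it}\in H_rD_ze_{it}\bar H_t\subseteq J_k'$. As $J_{k+1}$ is a left ideal, $yJ_k'\subseteq J_k'$.

Now suppose $t\in\bar Z$, and put $n=r-k+1$. By \eqref{Dz}, $D_z$ has the cup $\{n,\bar t\}$, and its other cups join the vertices $i>n$ to the $\bar j$ with $j\in\bar Z\setminus\{t\}$. So \eqref{EL} and $Y_te_{nt}=-X_ne_{nt}$ give
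\[
yD_z=\Big(-X_n+\sum_{i<n}L_{in}-\sum_{j\notin\bar Z}\bar L_{jt}\Big)D_z=-x_nD_z-\sum_{j\notin\bar Z}\bar L_{jt}D_z.
\]
Each $\bar L_{jt}D_z$ lies in the summand of type $(Z,(\bar Z\setminus\{t\})\cup\{j\})$, hence in $J_k'$.
\end{proof}

Let $T=\{v\in J\mid Jv=0\}$. This is a left ideal of $\B$.

\begin{Prop}\label{tors}
\begin{enumerate}
\item If $H_r$, $\bar H_t$ and $\B_{r-1,t-1}$ are semisimple and $T=0$, then $\B$ is semisimple.
\item If $T\ne0$, then $\Sp_{r-k+1}(h)\cap\Sp_t(\bar h)\ne\emptyset$ for some $k$ with $1\le k\le\min(r,t)$.
\item If $\B$ is semisimple, then $\Sp_r(h)\cap\Sp_t(\bar h)=\emptyset$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The radical $\mathfrak r$ of $\B$ lies in $J$, as $\B/J$ is semisimple. Since $J\ne0$ and $T=0$, we have $J^2\ne0$. So the idempotent $\varepsilon$ of Lemma~\ref{trunc} exists, and $\varepsilon\mathfrak r\varepsilon=0$. Hence $J\mathfrak rJ=0$, which gives $\mathfrak rJ\subseteq T=0$. Applying $\tau$, we get $J\mathfrak r=0$, and so $\mathfrak r\subseteq T=0$.

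(2) Choose $k$ with $T\subseteq J_k$ and $T\not\subseteq J_{k+1}$. Left multiplication by $\bar w\in\bar\Sigma_t$ carries the summand of type $(Z,\bar Z)$ to that of type $(Z,\bar w\bar Z)$. So $T$ has nonzero image in $J_k/J_k'$. Since $y-\bar x_t\in J$, the eigenvalues of $y^2$ on $T$ lie in $\Sp_t(\bar h)$. By Lemma~\ref{jm}, those on $J_k/J_k'$ lie in $\Sp_{r-k+1}(h)$.

(3) There is $v\in J$ such that $\pi=1+v$ is central and $J\pi=0$. Then $y\pi=\bar x_t\pi=\pi\bar x_t$, that is,
\[
\sum_iE^-_{it}=v\bar x_t-yv.
\]
Take components in $H_re_{rt}\bar H_t$. Identify this space with the ordinary, ungraded tensor product algebra $H_r\otimes\bar H_t$, and let $v_0$ be the component of $v$. The term $E^-_{it}=e_{it}-c_ie_{it}\bar c_t$ lies in the summand of type $(\{i\},\{t\})$. So Lemma~\ref{jm} with $k=1$ gives
\[
1\otimes1-c_r\otimes\bar c_t=v_0\,(x_r\otimes1+1\otimes\bar x_t).
\]
The left side is invertible, because $(c_r\otimes\bar c_t)^2=-1$ and $2\ne0$. Hence $x_r\otimes1+1\otimes\bar x_t$ is invertible. Conjugation by $c_r$ shows that the eigenvalues of $x_r$ are stable under negation. So $x_r^2$ and $\bar x_t^2$ have no common eigenvalue.
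\end{proof}

\begin{Lemma}\label{one}
If $r\ge t$ and $\B_{r,t}$ is semisimple, then so are $\B_{r-t+1,1}$ and $\B_{r,1}$.
\end{Lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{trunc}. For the second, put $e^t=e_{r1}e_{r-1,2}\cdots e_{r-t+1,t}$. The diagrams with the same caps as $e^t$ form the set $\Sigma_re^t$, and all their barred top vertices lie on cups. So the proof of Theorem~\ref{aff} shows that $H_re^t$ is a left ideal. Applying $\tau$, we get $e^t\B_{r,t}=e^tH_r$. By Theorem~\ref{main}, $a\mapsto ae^t$ is injective on $H_r$. In particular, taking $t=1$, the ideal $J$ of $\B_{r,1}$ is a direct sum of copies of the left module $H_re_{r1}$.

Suppose $\B_{r,1}$ is not semisimple. The algebras $H_r$, $H_{r-1}$ and $\bar H_1$ are semisimple by Lemma~\ref{down}. So $T\ne0$ in $\B_{r,1}$, by Proposition~\ref{tors}(1). Hence there is a nonzero $a\in H_r$ with $e_{r1}H_r\,a\,e_{r1}=0$. This equation persists under the natural map $\B_{r,1}\to\B_{r,t}$, and gives
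\[
e^t\B_{r,t}\,ae^t=e^tH_r\,ae^t=0.
\]
Thus $\B_{r,t}\,ae^t$ is a nonzero left ideal of square zero, a contradiction.
\end{proof}

\begin{Theorem}\label{ss}
Let $r,t\ge1$, let $h$ be as in Corollary~\ref{field}, and let $d=\deg h$. Then $\B_{r,t}(f,g)$ is semisimple if and only if $H_r^f$ and $\bar H_t^g$ are semisimple and one of the following holds.
\begin{enumerate}
\item $d=0$.
\item $d=1$ and $\{r,t\}=\{1,2\}$.
\item $d$ is even and positive, and, in the notation of \eqref{uv}, no $u_a\pm v_b$ equals $\nu\cdot1_F$ with $\nu\in C$. Here $C=\{\nu\in\Z\mid|\nu|\le r+t-2\}$, except that $0$ is removed when $d=2$ and $\{r,t\}$ is $\{1,2\}$ or $\{1,3\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The algebra $H_r^f\otimes\bar H_t^g$ is a quotient of $\B_{r,t}(f,g)$, and equals it if $d=0$. So assume that it is semisimple and that $d>0$. By Theorem~\ref{main}, the surjection $\B_{r,t}(f,g)\to\B_{r,t}(h,\bar h)$ is injective on $J$. As $J$ contains the radical, $\B_{r,t}(f,g)$ is semisimple if and only if $\B_{r,t}=\B_{r,t}(h,\bar h)$ is. By Lemma~\ref{down}, all $H_i$ with $i\le r$ and all $\bar H_j$ with $j\le t$ are semisimple.

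Exchange the barred and unbarred generators, sending $c_i\mapsto\sqrt{-1}\,\bar c_i$ and $\bar c_j\mapsto\sqrt{-1}\,c_j$. By Lemma~\ref{rel} and \eqref{baromega}, this identifies $\B_{r,t}(h,\bar h)$ with $\B_{t,r}(\bar h,h)$, where $\Omega$ is replaced by $\Omega^{-1}$. So we may assume $r\ge t$.

Call a pair $(i,j)$ \emph{separated} if $\Sp_i(h)\cap\Sp_j(\bar h)=\emptyset$. We have two implications.
\begin{itemize}
\item[(a)] If all pairs with $r-t<i\le r$ and $1\le j\le t$ are separated, then $\B_{r,t}$ is semisimple. This follows from Proposition~\ref{tors}(1) and (2), applied in turn to $\B_{r-t+j,j}$ for $j=1,\dots,t$, starting from $\B_{r-t,0}=H_{r-t}$.
\item[(b)] If $\B_{r,t}$ is semisimple, then $(r,t)$, $(r,1)$ and $(r-t+1,1)$ are separated. This follows from Proposition~\ref{tors}(3) and Lemma~\ref{one}.
\end{itemize}

Let $d$ be odd. Then $0\in\Sp_1(\bar h)$. If $\B_{r,t}$ is semisimple, then (b) and Lemma~\ref{spec} force $d=1$ and $r=r-t+1=2$. Conversely, for $d=1$ the pair $(2,1)$ is separated, so $\B_{2,1}$ is semisimple by (a).

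Let $d$ be even. By Lemma~\ref{spec}, $(i,j)$ is separated if and only if no $u_a\pm v_b$ is the image of an integer in $C_i+C_j$. If $t=1$, then both (a) and (b) concern only the pair $(r,1)$, and $C_r+C_1=C$. If $t\ge2$, then $C$ is the full interval, and it contains $C_i+C_j$ for every pair in (a). On the other hand, $C_r+C_t=C$ unless $m=1$ and $r=t=2$. In that case $C_2+C_2=\{0,\pm2\}$ and $C_2+C_1=\{\pm1\}$, whose union is $C$. So condition (3) is sufficient by (a), and necessary by (b).
\end{proof}

The superalgebra $BC_{r,t}$ of Jung and Kang is the case $f=g=x$ and $\omega=0$. Here $d=1$, and $H_2^x$ is semisimple because $2\ne0$.

\begin{Cor}
For $r,t\ge1$, the walled Brauer-Clifford superalgebra $BC_{r,t}$ over $F$ is semisimple if and only if $\{r,t\}=\{1,2\}$.\qed
\end{Cor}

\end{document}
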